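\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\renewcommand{\labelenumi}{\roman{enumi})}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ee}{\varepsilon}
\newcommand{\rD}{{\rm D}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Neither chaos nor periodicity in the border-collision normal form: An open set of infinitely renormalisable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For continuous piecewise-linear maps one expects that, for almost all parameter values, a typical bounded orbit either converges to a periodic solution or has a positive Lyapunov exponent. We show that this fails for the border-collision normal form in every sufficiently large dimension, and that it fails robustly. For every parameter point in an open set, almost every orbit from an open set of initial points converges to an adding machine and has maximal Lyapunov exponent exactly zero. The proof constructs an open set of piecewise-linear maps whose induced maps belong to the same set. Errors in the coefficients are cancelled by the order in which the affine pieces are visited. The one error that cannot be cancelled in this way, that of the determinant, is measured and corrected by the orbit itself.
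\end{abstract}

\section{Introduction}
\label{sec:intro}

Models with switches or impacts lead to piecewise-smooth maps. When a fixed point of a continuous map of this kind meets a switching manifold, the local dynamics are described to leading order by the border-collision normal form (BCNF) \cite{NuYo92,Si16}. In $n$ dimensions this is
\begin{equation}
f(x) = \begin{cases} A_L x + \mu e_1, & x_1 \le 0, \\ A_R x + \mu e_1, & x_1 \ge 0, \end{cases}
\qquad
A_J = \begin{bmatrix} c^J_1 & 1 & & \\ \vdots & & \ddots & \\ c^J_{n-1} & & & 1 \\ c^J_n & & & 0 \end{bmatrix}.
\label{eq:f}
\end{equation}
We put $\mu = 1$, so the parameter is $c = (c^L,c^R) \in \R^{2n}$.

Banerjee, Yorke and Grebogi \cite{BaYo98} observed that \eqref{eq:f} can be chaotic throughout open sets of parameter values. Such robust chaos has been proved for the Lozi map \cite{Mi80}, for the planar BCNF \cite{GlSi21}, and in all dimensions \cite{GhSi24}. Glendinning and Simpson \cite{GlSi22} gave an algorithm that certifies it by means of an induced map and an invariant expanding cone. In their bifurcation diagram the algorithm succeeds over most of the region where simulations indicate chaos, and much of the remainder consists of periodicity regions.

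This raises the question of whether, with enough effort, almost every bounded orbit could be certified as either periodic or chaotic. The model for such a statement is Lyubich's theorem that almost every real quadratic map is regular or stochastic \cite{Ly02}; see also the programme of Palis \cite{Pa00}. Piecewise-linear maps appear especially favourable. Typical piecewise-affine contractions are asymptotically periodic \cite{GaPi24}, and piecewise-affine interval maps with non-zero slopes cannot be infinitely renormalisable \cite{MaTr96}.

The purpose of this paper is to answer the question in the negative. We prove that for every large $n$ there are open sets $\mathcal{U} \subset \R^{2n}$ and $V \subset \R^n$ such that, for \emph{every} $c \in \mathcal{U}$ and \emph{almost every} $x \in V$, the $\omega$-limit set of $x$ is an adding machine and the maximal Lyapunov exponent of $x$ is zero (Theorem \ref{th:main}). Thus behaviour like that at the Feigenbaum point can be as robust as robust chaos. Adding machines are known to occur for locally $C^1$-generic diffeomorphisms \cite{BoDi02}. Here the family has finitely many parameters, none is excluded, and the orbits concerned have positive measure. The dimension we need is enormous, and the planar case is not addressed.

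As in \cite{GlSi22} we use induced maps and cones, but we induce infinitely often. We build a map $F$ that runs a program, and the program applies the constituent maps of $F$, one at a time, to a tiny displacement of the state. The induced map is then $F$ again. Inducing normally magnifies a perturbation of $F$, and most of the work lies in preventing this.

Several ideas are borrowed. Simulation of programs by piecewise-linear maps goes back to \cite{Mo90,SiSo95}, and self-simulation through Kleene's recursion theorem to \cite{Ga01,DuRo12}. Cancelling unknown errors by averaging over a finite group, along Eulerian walks and recursively, is the method of dynamical decoupling \cite{ViKn03,KhLi05}; see also \cite{BoGi21}. The link between rigidity and first cohomology is due to Weil \cite{We64}.

The sections follow the order of the construction. In \S\ref{sec:networks} we show that \eqref{eq:f} contains every composition of simple piecewise-linear gates, and in \S\ref{sec:words} we find words in these gates that correct their own errors. The map $F$ and its program are described in \S\ref{sec:map} and \S\ref{sec:program}. In \S\ref{sec:induced} we show that inducing preserves an open set of perturbations of $F$, provided the determinant is corrected, and in \S\ref{sec:measure} that the program finds the correction. Since $F$ is continuous, some orbits must fail to make this discrete choice. In \S\ref{sec:cone} and \S\ref{sec:entry} we show that they try again and almost surely succeed. The main theorem is proved in \S\ref{sec:main} and discussed in \S\ref{sec:conc}.

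\section{Networks inside the normal form}
\label{sec:networks}

Throughout, $d \ge 4$ is a power of $2$ (fixed in \S\ref{sec:program}), $|\cdot|$ is the maximum norm, and $t^+ = \max(t,0)$. Let $\A = \mathbb{Z}[\frac12]$ and $\Gamma = {\rm GL}_d(\A) \ltimes \A^d$. This group of affine maps of $\R^d$ is generated by the \emph{affine gates}
\[
v_1 \mapsto v_1 \pm v_j, \quad v_j \mapsto v_j \pm v_1 \ (j \ne 1), \quad v_1 \mapsto 2^{\pm 1} v_1, \quad v_1 \mapsto -v_1, \quad v_1 \mapsto v_1 \pm 1 .
\]
The last two gates are denoted $T^{\pm 1}$. The \emph{nonlinear gates} are $N_u(v) = v + u v_1^+$, with pieces $I$ on the negative side and $P = I + u e_1^{\sf T}$ on the positive side. There are five types: the shear ($u = e_2$), the doubler ($u = e_1$), the halver ($u = -\frac12 e_1$), the fold ($u = -2e_1$), and the \emph{boost}, which is a second copy of the shear. A \emph{network} is a word of gates, applied from left to right, that starts with an affine gate and ends with an extra identity gate, its \emph{last gate}.

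\begin{definition}
A \emph{realisation} of a network assigns to each gate $g$ a continuous map of $\R^d \times \R^D$ with the same number of affine pieces, each close to the corresponding piece of $(v,v^\perp) \mapsto (g(v),0)$. The \emph{centre part} of a piece is the $\R^d$-component of its restriction to $v^\perp = 0$. We write $\delta$ for the largest norm of the remaining blocks, including translations of $v^\perp$.
\end{definition}

The \emph{modulus} $\kappa$ of a realised nonlinear gate is defined by writing the ratio of the determinants of its two centre parts as $(1+u_1)\exp(\kappa)$. Replacing $u$ by $u + (1+u_1)(\exp(\kappa)-1)e_1$ gives a model gate with the same modulus. Each centre part equals the corresponding piece of the model gate composed on the right with ${\rm id} + \xi$. The affine map $\xi$ is the \emph{error}, and it splits into trace-free, scalar, and translation parts. Finally, multiply the determinants of all centre parts, using negative sides, and divide by the unperturbed value. Writing the result as $\exp(d\alpha)$ defines the \emph{volume error} $\alpha$.

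A \emph{centre disc} is a $d$-dimensional affine disc whose tangent vectors satisfy $|dv^\perp| \le |dv|$. A Borel set is \emph{negligible} if it meets every centre disc in a null set. Each piece of a realised gate maps centre discs injectively into centre discs, so preimages of negligible sets are negligible. By Fubini's theorem negligible sets have Lebesgue measure zero.

\begin{lemma}
Let $F_0$ be a composition of at least three maps of $\R^d$, each affine or of the form $N_u$, and let $|v_0| < R$. For all large $n$ there are $Q$, $D$ and a parameter point $c^0$, with $c^L_n = c^R_n = 0$, having the following properties. Each $c$ near $c^0$ determines a realisation $\hat F_c$, as close to $F_0$ as we please, and an affine map $\Lambda_c : \R^{d+D} \to \R^n$, both continuous in $c$. There is an open set $O$, with centre coordinates near $v_0$, such that
\[
f^{jQ}(\Lambda_c Z) = \Lambda_c \hat F_c^j(Z), \qquad j \ge 0,
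\]
for every $Z \in O$ whose centre coordinates stay below $R$ at all gates. Along such orbits $\hat F_c^{j+n}(Z)$ is a Lipschitz function of $f^{jQ}(\Lambda_c Z)$. The map $\Lambda_c$ is onto if $c^L_n c^R_n \ne 0$.
\label{le:embed}
\end{lemma}

\begin{proof}
Put $a = c^L$ and $b = c^R - c^L$. The first coordinates $z_t$ of an orbit of $f$ obey
\begin{equation}
z_t = 1 + \sum_{i=1}^n \left( a_i z_{t-i} + b_i z_{t-i}^+ \right).
\label{eq:delay}
\end{equation}
We represent each gate by \emph{units}. The output of a unit is the positive part of $1$ plus a linear combination of the outputs of other units. A gate has a constant unit with output $1$, a unit computing $v_1^+$ if it is nonlinear, and $d$ data units whose outputs are the new coordinates plus $2R$. These read only each other and the data units of the previous gate. Number all units $1,\ldots,U$ in order, let $Q = 4^{U+2}$, and let unit $j$ act at the times $t \equiv 4^j$ modulo $Q$. Other times are \emph{idle}.

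Take $n \ge Q$, $a = 0$, and $b_i = 0$ for $i \ge Q$. The differences $4^j - 4^k$, $j \ne k$, are distinct modulo $Q$. If $i < Q$ is such a difference, let $b_i$ be the weight from unit $k$ to unit $j$. Otherwise let $b_i = -\Theta$, with $\Theta$ large. If $z_t < 0$ at idle times, then \eqref{eq:delay} evaluates the units correctly.

To see that this sign persists, suppose an idle time satisfies $t \equiv 4^h + 4^j - 4^k$ with $j \ne k$. Then $k \ne h$, and uniqueness of base-$4$ expansions determines the pair $\{h,j\}$. There are at least three constant units, so for one of them, $h$, the lag $t - 4^h$ is not a difference. Its contribution $-\Theta$ makes $z_t$ negative. By induction these signs also persist for $c$ near $c^0$, as long as the centre coordinates stay below $R$.

Between gates we use as state the last $n$ values of $z$, together with separate entries for $z^+$ at the units computing $v_1^+$. Elsewhere we replace $z^+$ by $z$ or $0$ according to the signs just found. Each gate is then a continuous map with at most two pieces. The centre coordinates are the latest data entries minus $2R$. At $c^0$ the new centre coordinates depend only on the old ones, new unit entries depend only on centre coordinates, and idle entries influence nothing. Multiply a non-centre entry of age $i$ by $\tau^i$ if it belongs to a unit, and by $\tau^{i+n+1}$ otherwise. Then $\delta = O(\tau)$.

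Let $O$ be a small neighbourhood of the state with centre $v_0$ and all other unit entries equal to $1$. Define $\Lambda_c$ by $x_j = \delta_{j1} + \sum_{i \ge 1} (a_{i+j-1} z_{t-i} + b_{i+j-1} z_{t-i}^+)$. This gives the semi-conjugacy. It is triangular in the $z_{t-i}$ with diagonal entries $c^L_n$ or $c^R_n$, so is onto as stated. Lastly, $x$ determines $z_t, z_{t+1}, \ldots$ through \eqref{eq:f}.
\end{proof}

\section{Words that correct their own errors}
\label{sec:words}

We use the following \emph{letters}, each of which has a \emph{value}. The affine gates are letters. There are two letters $\beta$ and $\chi$ with value the identity. For each type of nonlinear gate there are letters $\nu^{(k)}$, $-2 \le k \le 2$, with value $N_u$ for $k=0$, $P$ for $k > 0$, and $I$ for $k < 0$.

Suppose each letter $a$ is executed with an error $\xi_a$. To first order a word $a_1 \cdots a_j$ has error $\sum_i p_i^{-1} \xi_{a_i} p_i$, where $p_i$ is the value of $a_1 \cdots a_{i-1}$. Linear errors contribute to translation errors but not conversely. In this section we discard that contribution and all scalar parts; both are restored in \S\ref{sec:induced}. Errors then lie in $M = \mathfrak{sl}_d \oplus \R^d$, on which $\Gamma$ acts through its linear part, and the error of a word $w$ is
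\[
E(w) = \sum_i p_i^{-1} \cdot \xi_{a_i} .
\]
Here the errors $\xi_\pm$ on the two sides of $\nu^{(0)}$ are measured from $N_u$, so include the effect of the modulus. We call an assignment of errors \emph{consistent} if, for each type,
\begin{enumerate}
\item for $k \ne 0$ the error of $\nu^{(k)}$ is $\xi_\pm + k \zeta_\pm$, where $\pm$ is the sign of $k$, and
\item the pieces of $\nu^{(0)}$ fit together continuously to first order.
\end{enumerate}
Condition (ii) says that, with scalar parts included, $P(\xi_+ - \xi_-)$ has linear part of the form $u' e_1^{\sf T} + u c^{\sf T}$ and translation part parallel to $u$.

Changing coordinates by ${\rm id} + X$ subtracts $(1 - g^{-1}) \cdot X$ from the error of a word with value $g$. A dilation of the coordinates rescales all translations. No word can correct errors of these two kinds. We show that, apart from moduli, they are the only obstructions.

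\begin{lemma}
The ring $\mathcal{R}$ of endomorphisms of $M$ generated by $\Gamma$ is ${\rm End}_\A(\mathfrak{sl}_d(\A)) \times {\rm End}_\A(\A^d)$.
\label{le:ring}
\end{lemma}

\begin{proof}
Let $E_{ij}(t) = I + t e_{ij}$ for $t \in \A$. The element $(E_{ij}(t) - 1)(E_{ij}(1) - 1)$ of $\mathcal{R}$ is zero on $\R^d$ and sends $X \in \mathfrak{sl}_d$ to $-2t X_{ji} e_{ij}$. The conjugates of $e_{ij}$ span $\mathfrak{sl}_d(\A)$, and the trace form is unimodular because $d$ is a unit of $\A$. This gives the first factor. The element $(1 - (-I))(E_{ij}(t) - 1)$ is zero on $\mathfrak{sl}_d$ and equals $2t e_{ij}$ on $\R^d$, which gives the second.
\end{proof}

\begin{lemma}
For each affine gate $a$ there is a word $\sigma(a)$ of affine gates with the same value, $g(v) = Lv + b$, such that
\begin{equation}
E(\sigma(a)) = (1 - g^{-1}) \cdot X(\xi) + \lambda(\xi) L^{-1} b
\label{eq:pure}
\end{equation}
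for every assignment $\xi$. Here $X$ is linear and independent of $a$, and $\lambda(\xi)$ is the first entry of the translation error of $T$.
\label{le:pure}
\end{lemma}

\begin{proof}
Regard $E(w)$ as a linear function of $\xi$ with coefficients in $\A$. Let $\mathcal{K}$ be the set of all $E(w)$ for which $w$ has value the identity. It is closed under addition. View such words as closed walks in the Cayley graph of $\Gamma$, with vertices $p_i^{-1}$. Translating a walk by $g$ multiplies $E$ by $g$.

Let $\mathcal{G}$ be the group of signed permutation matrices; its elements sum to zero on $M$. Given a closed walk $w$ and $g \in \Gamma$, choose a closed walk $w'$ through $g$ and all of $\mathcal{G}$. The union of the $\mathcal{G}$-translates of $w'$ is a connected balanced directed multigraph with total error zero. Adjoin either $gw$, or all $hgw$ with $1 \ne h \in \mathcal{G}$, and take an Euler circuit. This shows that $\pm g \cdot E(w) \in \mathcal{K}$.

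Thus $\mathcal{K}$ is an $\mathcal{R}$-module. By Lemma \ref{le:ring}, modulo $\mathcal{K}$ we may treat errors as trace-free matrices and vectors with entries in some $\A$-modules. Modulo $\mathcal{K}$ the error $E(w)$ depends only on the value $g$ of $w$, and $\psi(g^{-1}) = E(w)$ is a cocycle: $\psi(gh) = \psi(g) + g \cdot \psi(h)$. It suffices to prove \eqref{eq:pure} modulo $\mathcal{K}$, since a word with value the identity can then be prepended. The group $\Sigma$ of diagonal sign matrices has order a unit of $\A$. So after subtracting a coboundary we may assume $\psi = 0$ on $\Sigma$.

\emph{Vector component.} Since $-I$ commutes with ${\rm GL}_d(\A)$, $\psi$ vanishes there. On translations $\psi$ is therefore additive and equivariant. The vector $\psi(T)$ is fixed by sign changes of the coordinates $2,\ldots,d$, so only its first entry is non-zero. This gives the last term of \eqref{eq:pure}.

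\emph{Matrix component.} Conjugation by $-I$ shows that $\psi$ vanishes on translations. Write $E_{ij} = E_{ij}(1)$ and $Z = \psi(E_{12})$. As $Z$ commutes with sign changes of the coordinates $k \ge 3$, it is diagonal outside its leading $2 \times 2$ block. Changing the first sign inverts $E_{12}$, so it sends $Z$ to $-E_{12}^{-1} Z E_{12}$. Hence $Z_{kk} = 0$ for $k \ge 3$ and $Z_{11} = -Z_{22} = \frac12 Z_{21}$. Since $E_{12}$ and $E_{13}$ commute,
\[
(E_{13} - 1) \cdot Z = (E_{12} - 1) \cdot \psi(E_{13}),
\]
and the $(2,3)$ entry gives $Z_{21} = 0$. In the same way $\psi(E_{ij}) = t_{ij} e_{ij}$ for all $i \ne j$. The relation $E_{ij} E_{jk} = E_{ik} E_{jk} E_{ij}$ gives $t_{ik} = t_{ij} + t_{jk}$. So subtracting the coboundary of a trace-free diagonal matrix makes $\psi(E_{ij}) = 0$. For $h = {\rm diag}(2,1,\ldots,1)$ the matrix $\psi(h)$ is diagonal, and $h E_{1j} h^{-1} = E_{1j}^2$ shows that it is scalar, hence zero. These elements generate $\Gamma$.
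\end{proof}

\begin{proposition}
The substitution $\sigma$ extends to all letters, preserving values, with the following properties.
\begin{enumerate}
\item The word $\sigma(\beta)$ contains $\beta$ and otherwise only affine gates, and likewise for $\chi$.
\item We have $\sigma(\nu^{(k)}) = w \nu^{(k)} w'$, where $w$ and $w'$ are independent of $k$ and contain only affine gates and letters $\nu^{(j)}$ with $j \ne 0$.
\item Take a consistent assignment and change coordinates by ${\rm id} + X(\xi)$ and the dilation $1 - \lambda(\xi)$. Then the images of the affine gates, $\beta$ and $\chi$ have no error, and $\sigma(\nu^{(0)})$ has only the error due to its modulus.
\end{enumerate}
\label{pr:sigma}
\end{proposition}

\begin{proof}
In the new coordinates every element of $\Gamma$ is the value of an error-free word. Let $a$ be a letter with affine value and error $\xi_a$. Follow it by an error-free inverse, conjugate by error-free words, and concatenate. Summing over $\mathcal{G}$ supplies negatives, so for any $\varrho \in \mathcal{R}$ we obtain a word with value the identity and error $\varrho \xi_a$. Taking $\varrho = -1$ deals with $\beta$ and $\chi$.

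For a nonlinear type, $\xi_\pm$ is twice the error of $\nu^{(\pm 1)}$ minus that of $\nu^{(\pm 2)}$. So by Lemma \ref{le:ring} we can give $w'$ any error $Z$ that is an $\A$-linear function of $\xi_\pm$ respecting the splitting of $M$. Give $w$ the error $-\xi_- - Z$. The negative side is then correct, and $\Delta = P(\xi_+ - \xi_-)$ is replaced by $\Delta + ZP - PZ$. The discarded scalar part of $\xi_+ - \xi_-$ is an $\A$-linear function of the trace-free part, because $\Delta_{33} = 0$. So we may use $\Delta$ to choose $Z$.

The linear part of $ZP - PZ$ is $Z u e_1^{\sf T} - u e_1^{\sf T} Z$. If $u = u_1 e_1$, then $u_1$ is a unit, and the entries $Z_{j1}$, $Z_{1j}$ remove all of $\Delta$ except $\Delta_{11}$. If $u = e_2$, then $Z_{j2}$ and $Z_{1j}$ remove $\Delta_{j1}$ and $\Delta_{2j}$ for $j \ge 3$, $Z_{12}$ removes $\Delta_{22}$, and $Z_{22} - Z_{11}$ removes $\Delta_{21}$. Again only the $(1,1)$ entry remains, and this is a change of modulus. Finally a translation $Z = t e_1$ changes the translation part of $\Delta$ by $-tu$, so removes it.
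\end{proof}

Our errors will also depend linearly on the position of a letter in a word. Applying $\sigma$ twice takes care of this.

\begin{lemma}
Suppose the letter $a$ in position $i$ of $\sigma^2(W)$ has error $\xi_a + i \xi'_a$, where $\xi$ is consistent and $\xi'$ vanishes on $T^{\pm 1}$ and all $\nu^{(k)}$. Change coordinates at position $i$ by ${\rm id} + X_0 + i X(\xi')$, and by a common dilation. For a suitable $X_0$ and dilation, both linear in $(\xi,\xi')$, the blocks $\sigma^2(a)$ with $a$ in $W$ have no errors except moduli. Here $W$ is any word containing no $\nu^{(k)}$ with $k \ne 0$.
\label{le:twice}
\end{lemma}

\begin{proof}
A block $\sigma(a)$ starting at position $i$ has the error given by the assignment $\xi + i\xi'$, plus a term depending only on $a$. Apply Proposition \ref{pr:sigma} to $\xi'$, noting that $\lambda(\xi') = 0$. After the change of coordinates ${\rm id} + iX(\xi')$ the error of the block is independent of $i$. These errors form a consistent assignment for the blocks, by part (ii) of the proposition. Now apply the proposition again with the blocks as letters.
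\end{proof}

\section{A map that runs a program}
\label{sec:map}

Let $m$ be a large power of $2$. Constants implied by $O(\cdot)$ and ${\rm poly}(\cdot)$ are independent of $m$. Let $C_0 = 4^j$, where $j$ is the length of $\sigma^2(\beta\chi)$, and put
\begin{gather*}
N = 2^m, \quad B = 2^{m^2}, \quad B_1 = 2^{m^3}, \quad B_2 = 2^{m^4}, \quad \ee = 2^{-m^5}, \quad G = 2^{m^6}, \quad H = 2^{m^7}, \\
s = 2^{-m^8}, \qquad \rho = \sqrt{s}, \qquad r = 8 C_0^2 B_1 s .
\end{gather*}
We call the coordinates of $\R^d$ \emph{registers}. There are work registers $v_1$ and $v_2$, analogue registers $w$ and $a$, control registers $q$ and $q'$, and an alarm $y$. The rest are counters. We write $v = (\bar v, y)$.

A program is a finite list of instructions with codes $0, 8, 8^2, \ldots$. The instruction with code $0$ does nothing and passes to the next. A \emph{configuration} is an integer vector with the current code in $q$ and zero in $q'$, $w$, $a$ and $y$. The difference between $v$ and the current configuration is the \emph{residual}.

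Let $\varphi$ be the odd function equal to $t$ on $[0,\rho]$, to $2\rho - t$ on $[\rho,2\rho]$, and to zero beyond. A \emph{clip at $t_0$} is the odd homeomorphism that is the identity on $[0,t_0]$, has slope $\frac12$ on $[t_0,t_1]$, has slope $2$ until it rejoins the identity, and is the identity thereafter. Here $t_1 = \frac32$ for $y$ and $t_1 = \frac18$ for the other registers. The instructions are as follows.
\begin{enumerate}
\item[(I1)] Add integers to counters or to work or analogue registers, or add $\pm s$ or $\rho$ to $v_1$.
\item[(I2)] Branch according to whether a counter, or $a$, exceeds $\frac12$.
\item[(I3)] Multiply $v_1$, $w$ or $a$ by $2$, $\frac12$ or $-1$, or add $w$ to $a$.
\item[(I4)] Add $\pm\varphi(v_j)$ to $v_1$, or $\pm\varphi(v_1)$ to $v_j$.
\item[(I5)] Apply a nonlinear gate of a given type.
\item[(I6)] Clip a register at $\rho$ or at $r$.
\item[(I7)] Do nothing, but with a given number of boost gates on their positive sides.
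\item[(I8)] \emph{Gamble}: add $B^{-2} y$ to $a$, then add the tent $(8 - G|a - \frac12|)^+$ to $y$.
\end{enumerate}
In (I4) and (I6) the register $q$ is measured from the current code. Some instructions are marked as \emph{playback}, and these also clip $y$ at $\rho$.

We now build a network $F_{\rm prog}$ that executes one instruction. Any map $v_i \mapsto v_i + \phi(v_j)$ with $\phi$ piecewise-linear and dyadic is a product of gates. Clips are products of halvers and doublers conjugated by affine maps. A \emph{selector} is a function $g(q)$ that takes a constant integer value within $\frac14$ of each code and whose slopes are even integers.

The operations (I4), (I6), (I8) and the addition of $w$ to $a$ are given by compactly supported functions of a register $v_j$, after cutting off outside the range used. We switch such an operation on or off by adding $g(q)$ to $v_j$ beforehand and subtracting it afterwards, with $g = 0$ for on, $g = 10B$ for off, and $g \ge 0$ throughout. (For $v_j = q$ no switch is needed.) For (I5) we use the values $0$ and $-10B$. For multiplications and (I7) we use $\pm 10B$ to select a side of a nonlinear gate and then subtract a second selector. In (I7) each boost is undone by an inverse shear. Integers are added by selectors, and $s$ by adding $\min((v_2 + g(q))^+, s)$ with $g = \pm 10B$; similarly for $\rho$. The operations involving $y$ come first, in the order: additions of $\varphi(v_1)$ to $y$, the gamble, clips of $y$, additions of $\varphi(y)$ to $v_1$.

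It remains to update $q$. Add the next code to $q'$, using selectors and, for branches, a step function whose ramp lies within $2/G$ of $\frac12$. Erase the old code: for each $j \ge 1$, in decreasing order, fold $q$ downwards at $3 \cdot 8^{j-1}$ and upwards at $-8^{j-1}$. Then move the new code from $q'$ to $q$ by two selectors. None of this changes the residual. The network $F_{\rm prog}$ has $O(1)$ nonlinear gates, apart from $O(m^2)$ shears that may be needed for the coefficients of selectors.

The full map is
\begin{equation}
F = Y \circ F_{\rm prog} \circ F_{\rm reset} \circ F_{\rm guard} .
\label{eq:F}
\end{equation}
Here $F_{\rm guard}$ replaces $y$ by $|y+1| - 1 + 10 \sum_i (|\bar v_i| - B_1)^+$. The map $F_{\rm reset}$ applies to each $\bar v_i$ the odd function with slope $1$ up to $\ee^{-3}(4-y)^+$ and slope $\ee$ beyond, using $m^5$ halvers on each side. The map $Y$ acts on $y$ alone. It is the identity for $y \le 1$, and then has slope $H$ until its value is $40$, slope $1$ until its value is $60$, slope $-H$ until its value is $\frac12$, slope $-\ee$ over an interval of length $B_2$, and finally slope $-1$. We call the parts with slope $\pm H$ \emph{ramps}. It is built from $O(m^7)$ doublers and halvers followed by one fold.

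Every translation needed is a sum of $O(1)$ terms $\pm 2^k e_i$. For $k \ge 0$ we write $2^k e_1$ as: halve $k$ times, apply $T$, double $k$ times. For $k < 0$ we write it as the commutator of translation by $e_2$ with $v_1 \mapsto v_1 + 2^k v_2$, the latter written as: halve $v_2$ $|k|$ times, add it to $v_1$, double it $|k|$ times. Every prefix of these words has linear part of bounded norm. So $F$ is a network made of $O(m^7)$ single gates and $O(m^7)$ such translations, each of size $2^{O(m^7)}$ at most. Each gate, folds included, changes $|v|$ by a factor of at most $2$ and an additive constant. Hence every prefix $F'$ and suffix $F''$ of $F$ satisfy
\begin{equation}
{\rm Lip}(F') + |F'(0)| \le 2^{O(m^7)}, \qquad |F''(v)| \ge 2^{-O(m^7)} |v| - 2^{O(m^7)} .
\label{eq:tame}
\end{equation}

Call $v$ \emph{regular} if $|\bar v| \le B$, the registers other than $w$, $a$, $y$ are within $\frac15$ of a configuration, and $-1 \le y \le 3.5$. Let $\bar v_*$ be the configuration with code $8$ and all counters zero, and let
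\[
\cS = \left\{ v \,\big|\, |\bar v - \bar v_*| \le \tfrac{1}{100},\ |y| \le 5B_1 \right\}.
\]

\begin{lemma}
\begin{enumerate}
\item At a regular point $F$ executes the current instruction and then applies $Y$, unless it branches on a value within $2/G$ of $\frac12$.
\item If $|\bar v| \le B$ and $3.5 < y < 4$, then $F(v)$ has $|\bar v| \le B_1/2$ and $40 \le y \le 60$.
\item If $F_{\rm guard}(v)$ has $4 \le y \le 2B_2$ and $|\bar v| \le 2B_2$, then $F(v)$ is within $\frac1{100}$ of $\bar v_*$ in $\bar v$ and has alarm $Y(y)$. We call this a \emph{reset}.
\item If $|v| \ge 4B_1$, then $F(v) \in \cS$ or $|F(v)| \ge 5B_1$. If also $|v| \le \sqrt{B_2}$, then $F(v) \in \cS$.
\end{enumerate}
\label{le:F}
\end{lemma}

\begin{proof}
Parts (i) and (iii) hold by construction. In (ii) the partial reset does not increase $|\bar v|$, and $F_{\rm prog}$ then produces meaningless values of size $B^{O(1)}$. But whatever $\bar v$ is, when $y > 3.5$ the map $F_{\rm prog}$ changes $y$ by an amount in $[-O(\rho), 9]$. So $Y$ is applied on its middle part of slope $1$. In (iv), $F_{\rm guard}(v)$ has $y \ge \max(|\bar v|, 3B_1)$. If $y \le 2B_2$ we apply (iii), and otherwise the output has $y \le -B_2/2$. If $|v| \le \sqrt{B_2}$ then $y \le B_2$, so $0 \le Y(y) \le \frac12$.
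\end{proof}

\section{A program that simulates its own map}
\label{sec:program}

Let $W$ be the word of $F$ without its last gate. The \emph{tape} is $\sigma^2(W\beta\chi)$, and $L$ is its length. Each gate $g$ of $W$ corresponds to a \emph{block} $\sigma^2(g)$ of the tape, and the last gate to $\sigma^2(\beta\chi)$. Let $p$ be the number of letters $\beta$ on the tape; it depends only on $d$.

The program has two parts, preparation and playback. During playback the counters hold $m$, $L$, a \emph{type} $\omega = (\omega_1,\omega_2)$, a pointer $i$, and $L - i$. To \emph{advance} the pointer we add $1$ to $i$ and subtract $1$ from $L-i$. If $i$ reaches $L$ a loop returns it to $0$, and otherwise an idle loop with the same number of steps is run. Counters are moved, copied and cleared one unit at a time.

\begin{algorithm}[Playback]
Repeat the following forever.
\begin{enumerate}
\item Do this $L$ times: compute the letter in position $i$ as three non-negative integers (its symbol, and $k^+$ and $(-k)^+$ if it is $\nu^{(k)}$); on the first occasion move them to holding counters, and otherwise clear them; advance the pointer.
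\item Execute the held letter.
\item Clip $v_1$ twice at $\rho$ and advance the pointer.
\end{enumerate}
\label{al:play}
\end{algorithm}

The scan in Step 1 looks wasteful, but it makes the instructions used independent of the position on the tape. The letters are executed as follows.
\begin{itemize}
\item For $T^{\pm 1}$ add $\pm s$ to $v_1$. For a scaling of $v_1$ use (I3).
\item For a linear shear involving $v_j$, move any counter value in $v_j$ to a spare register, apply (I4), and move it back. The counters $i$ and $L-i$ are always moved together, by loops with equal numbers of steps per unit.
\item For $\nu^{(k)}$, add $2k$ to $v_1$ by loops of lengths $k^+$ and $(-k)^+$, apply (I5), and remove the resulting integers from $v_1$ and $v_2$ by two more such loops. The same instructions serve for all $k$.
\item For $\chi$, empty each register in turn as above, clip it $m^8$ times at $r$, and restore it.
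\item For $\beta$, run $\omega_1$ rounds of a loop with $c_0$ steps per round, one of which switches on $b = c_0(p+3)+2$ boosts. Then run a loop of fixed length in which $\omega_2 \le b$ steps switch on one boost each. Here $c_0$ is an absolute constant.
\end{itemize}
If the residual is smaller than $\rho/4$ at the start of a letter other than $\chi$, then that letter applies its value to the residual measured in units of $s$. The same holds for $\chi$ if the residual is smaller than $r$. We call this the \emph{linear regime}. In it, one pass of the tape applies $F$ to the residual.

An \emph{edge} is an instruction together with the outcome of its branch, if it has one. In the linear regime the edge determines the side of every gate in \eqref{eq:F}, except for the one gate that executes $\nu^{(0)}$.

\begin{lemma}
Fix $\omega$. During one letter, the number of uses of each edge before, and after, the linear part of the letter is applied is an affine function of $i$ whose coefficients depend only on the letter. The only exception is the return of the pointer to $0$ at the end of the tape. These numbers are independent of $i$ for $T^{\pm 1}$ and $\nu^{(k)}$, and affine in $(k^+,(-k)^+)$ for $\nu^{(k)}$. The total numbers of steps before and after are independent of $i$, with no exception.
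\label{le:usage}
\end{lemma}

\begin{proof}
Step 1 visits each pointer value exactly once, and treats the first differently only through the held letter. The remaining dependence on $i$ comes from moving $i$ and $L-i$, and from the final advance.
\end{proof}

Let $K(\omega)$ be the number of steps in one pass. Let $n(\omega)$ be the number of times in one pass that a boost gate is on its positive side, not counting the letters $\nu^{(0)}$. Then
\begin{equation}
K(\omega) = K_0 + p c_0 \omega_1, \qquad n(\omega) = n_0 + p(b\omega_1 + \omega_2), \qquad K_0 \ge L^2, \quad n_0 \le L .
\label{eq:Kn}
\end{equation}
For $\eta$ within $o(1)$ of $[1,p+3]$ there is a type with
\begin{equation}
2 \le K(\omega)\eta - n(\omega) < p + 2 .
\label{eq:type}
\end{equation}
Indeed the middle expression exceeds $2$ at $\omega = 0$. Each increment of $\omega_1$ lowers it by an amount in $[p,pb]$, and each increment of $\omega_2$ lowers it by $p$.

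\begin{algorithm}[Preparation]
Starting from code $8$, do the following.
\begin{enumerate}
\item Load $m$, compute $N$, and halve $a$ $20N$ times.
\item For $j = 0$ and then $j=2$, using the same instructions both times: halve $w$ $20N$ times, add $1$ to $w$, negate $w$ $j$ times, subtract $1$ from $w$, double $w$ $2N$ times, and replace $a$ by $w - a$. All loop counts are loaded before the halving. Let $c_1$ be the number of steps per round of the negation loop.
\item Negate $a$ and double it $6N + m$ times.
\item Repeat: gamble; if $a > \frac12$, subtract $1$ from $a$ and add $1$ to a counter; otherwise leave the loop.
\item Let $\tilde\eta$ be the count divided by $2c_1N/d$. Compute a type satisfying \eqref{eq:type} for $\tilde\eta$ (or $\omega = 0$ if there is none).
\item Halve $w$ and $a$ $20N$ times, clip all registers except $y$ as in $\chi$, set up the counters for playback with $i = 0$, add $\rho$ to $v_1$, and start playback.
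\end{enumerate}
\label{al:prep}
\end{algorithm}

The program refers to itself, since the tape, $K_0$ and $n_0$ depend on $F$. We use two standard facts. By Kleene's recursion theorem an algorithm may be given its own text, with a constant factor of overhead in space (see \cite{DuRo12}). Also, a halting Turing machine using space $S$, at least the length of its input, is simulated by a program with three working counters whose values and running time are $2^{O(S)}$ \cite{FiMe68}.

Given the text of the program, $W$ is a fixed nested pattern of repetitions whose counts are polynomials in $m$. So $L$ and the letter in position $i$ can be computed in space $O(\log m)$. So can $K_0$ and $n_0$, by simulating one pass. Step 5 of the preparation needs space $O(m)$. Hence a program as described exists, and its text is independent of $m$. The number of registers it needs does not depend on $\sigma$, $b$, or the subroutines, and we let $d$ be a power of $2$ exceeding this number. For the types that occur, $L$ and $K(\omega)$ are ${\rm poly}(m)$. The duration of the preparation and all counter values are $2^{O(m)} \ll B$.

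\section{The induced map}
\label{sec:induced}

Put
\[
C = 2^{\sqrt N}, \qquad \gamma = 2^{-8N} .
\]
Then $C$ exceeds every quantity of size $2^{{\rm poly}(m)}$. In particular it bounds the first two derivatives of any composition of gates in one pass with respect to their errors, even in units of $s$. On the other hand $C^{20} \le \gamma^{-1/100}$.

\begin{definition}
A realisation $\hat F$ of $F$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item We have $\delta \le \gamma^2$. Each modulus is within $2\gamma^2 - \delta$ of $\gamma$ for a boost, and of $0$ for the other types.
\item The trace-free, scalar and translation errors are at most $\gamma^{7/4}$, $C\gamma$ and $C^3\gamma$. For the last gate the bounds are $\gamma^{3/2}$, $C\gamma$ and $C^5\gamma$.
\item The number $\eta = -d\alpha/\gamma$ lies in $[1,p+3]$.
\end{enumerate}
\label{df:adm}
\end{definition}

All margins in \S\ref{sec:map} and \S\ref{sec:program} exceed $s^2$, while the errors made in $B$ steps total less than $\gamma^{0.9}$. So those sections apply to $\hat F$ up to harmless errors, except where the preparation deliberately amplifies $w$ and $a$. After any gate $v^\perp$ is $O(C\delta)$, and we leave it implicit in the definition of $\cS$.

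For a type $\omega$, compose the pieces of $\hat F$ used in the linear regime over each block of the tape. A block $\sigma^2(N_u)$ contains $\nu^{(0)}$ exactly once, so gives a continuous map with two pieces. The other blocks give affine maps. In units of $s$, measured from the configurations between blocks, we obtain a new realisation $\hat F_\omega$ of $F$. It is the induced map of $\hat F$ for one pass of the tape.

\begin{proposition}
Let $\hat F$ be admissible and $\frac32 \le K(\omega)\eta - n(\omega) \le p + \frac52$. After affine changes of coordinates between blocks, all within $\gamma^{0.8}$ of the identity and equal at the two ends of the tape, $\hat F_\omega$ is admissible.
\label{pr:renorm}
\end{proposition}

\begin{proof}
\emph{Transverse directions.} Every block begins with the first gate of $\hat F$ and ends with its last gate, and these are affine. Let the first have $\R^d$-component $A_1 v + J_1 v^\perp + t_1$, and replace $v$ by $v + A_1^{-1} J_1 v^\perp$. The last gate maps $\{v^\perp = 0\}$ onto the graph of an affine function $h$; replace $v^\perp$ by $v^\perp - h(v)$. In these coordinates any influence of, or on, $v^\perp$ passes through two blocks of size $\delta$. So the new value of $\delta$ is $\delta' \le C\delta^2$, and centre parts compose correctly up to $C\delta^2$.

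\emph{Determinants.} The modulus of a new gate is that of the gate executing $\nu^{(0)}$, up to $C\delta^2$. That gate has the same type, so (i) is preserved. Multiplying determinants over one pass gives
\[
d\alpha' = K(\omega) d\alpha + n(\omega)\gamma + O(C\gamma^2),
\]
so $\eta' = K(\omega)\eta - n(\omega) + o(1)$, which gives (iii). Each block consists of whole steps of $\hat F$, so its scalar error is ${\rm poly}(m)\gamma \le C\gamma$. The changes of coordinates below have determinant one, apart from a common dilation, so do not affect these conclusions.

\emph{Other errors.} Terms of second order total at most $C(C^5\gamma)^2 \ll \gamma^{7/4}$, so we work to first order. Linear errors of $\hat F$, including scalar parts and moduli, are at most $C\gamma$. They contribute $O(C^2\gamma)$ to the new translation errors. All remaining contributions are of the kind treated in \S\ref{sec:words}.

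The error of a step depends only on its edge and, for (I5), on the side taken. So by Lemma \ref{le:usage} the letter $a$ in position $i$ has error $\xi_a + i\xi'_a$ as in Lemma \ref{le:twice}, plus an extra term at the end of the tape. By that lemma all these contributions vanish after changes of coordinates. Two terms remain, both in the last gate: the extra term, and the mismatch $L X(\xi')$ between the coordinates at the two ends. Thus (ii) holds for every gate but the last.

These two terms involve only edges that move or advance counters, and on such edges all boosts are on their negative sides. Also the error of the last gate of $\hat F$ is the same on every edge. By the final sentence of Lemma \ref{le:usage} it contributes to neither term. So the trace-free error of the new last gate is $O(C\gamma^{7/4})$ and its translation error is $O(C^4\gamma)$. Both satisfy (ii).
\end{proof}

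\section{Measuring the volume error}
\label{sec:measure}

The signal $\alpha$ is smaller than the translation errors. Step 2 of the preparation is arranged so that the latter cancel.

\begin{lemma}
Let $\hat F$ be admissible. If an orbit runs the preparation from $\cS$ through regular points, then $\tilde\eta = \eta + O(1/N)$. Hence the type it selects satisfies the hypothesis of Proposition \ref{pr:renorm}.
\label{le:measure}
\end{lemma}

\begin{proof}
All boosts are on their negative sides during the preparation. Discarding trace-free errors, the other moduli, and transverse terms changes each step by $O(\gamma^{1.45})$. What remains in Steps 1 to 3 is the intended action on $w$ and $a$, multiplied by $\exp(\alpha)$, plus a translation of size $O(\gamma^{0.95})$ that depends only on the edge. It does not depend on the sides taken in $Y$, because those pieces differ only in the $y$-direction.

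Consider $w$ just before it is doubled. The halving has erased its initial value. The translations made in the two rounds of the negation loop cancel, since $w$ changes sign once per round. Every other edge is used in the same way for $j = 0$ and $j = 2$. Therefore
\[
w = c_1 j \alpha + w_0 + O(\gamma^{1.4}),
\]
where $w_0 = O(\gamma^{0.9})$ is the same both times. The doubling multiplies this by $\gamma^{-1/4}$, and adds a further term that is the same both times. So after Step 2,
\[
a = 2c_1 \alpha \gamma^{-1/4} + O(\gamma^{0.9}).
\]
Step 3 multiplies by $-N\gamma^{-3/4}$, giving $a = 2c_1 N\eta/d + o(1)$. The gambles add less than $\frac14$ to $a$ in total, so Step 4 counts $a$ to within $2$. Finally $K(\omega) = {\rm poly}(m) \ll N$.
\end{proof}

The same calculation applies to tangent vectors, for which translations are absent. From the end of Step 3 until the first gamble, the $a$-component of a tangent vector is at most $\gamma^{1/4}$ times the largest norm that the vector has had since the preparation began. Once they have been halved, the $w$- and $a$-components obey this bound in Steps 2 and 3 as well.

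\section{An expanding cone for failed attempts}
\label{sec:cone}

We say an orbit is \emph{captured} when it ends a step in playback with $y \le 1.1$.

\begin{lemma}
Let $\hat F$ be admissible and consider an orbit starting in $\cS$. After $F_{\rm guard}$, each step is of the kind (i), (ii) or (iii) of Lemma \ref{le:F}, and no regular step branches on a value within $2/G$ of $\frac12$. Playback always uses a type selected as in Lemma \ref{le:measure}. A captured orbit stays captured.
\label{le:safe}
\end{lemma}

\begin{proof}
A step of kind (ii) is followed by a reset, and a reset leads to $\cS$. So playback is reached only through a complete regular preparation. Suppose the point following a gamble is regular. Then the tent added at most $2 + o(1)$, since $y \ge -1$, and so $|a - \frac12| > 5/G$. Thus the ensuing branch is valid.

In playback the two clips keep the residual of $v_1$ below $4\rho$ between letters. Hence each letter changes the other residuals by at most $4\rho$. Each $\chi$ reduces the residual of $\bar v$ to at most $2r$, and $L\rho \ll 1$, so the configuration is never corrupted. If $y \le 1.1$ in playback, then $\varphi$ adds at most $\rho$, the clip brings $y$ below $0.6$, and $Y$ does nothing. Similarly $y$ stays above $-1$.
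\end{proof}

An orbit that meets the tent may be reset and lose its work. We show that this happens only along strongly expanded curves.

\begin{proposition}
If $\hat F$ is admissible, the set of points of $\cS$ that are never captured is negligible.
\label{pr:capture}
\end{proposition}

\begin{proof}
Every orbit from $\cS$ is eventually reset or reaches playback. Preimages of negligible sets are negligible. So by Fubini's theorem it suffices to consider a segment in a centre disc along which $\bar v$ is constant, lying in $\cS$ with $0 \le y \le 60$ or consisting of playback states. We follow its tangent vector $(d\bar v, dy)$.

Perturbation separates breaks that coincide in $F$, and so creates extremely thin extra pieces at the ends of the ramps. On these the slope of $Y$ is still at least $\ee/2$ in magnitude, and at least $1 - o(1)$ on the ascending ramp. A \emph{ramp event} is a step that uses a ramp where its slope is $\pm H(1+o(1))$. A \emph{tent event} is a regular step that meets the support of the tent. Any step with output $1 + 1/H < y < 39$ is a ramp event, since the thin pieces have outputs within $\gamma^{1/2}$ of $\frac12$, $1$, $40$ or $60$.

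A \emph{round} runs from just after one event up to and including the next. A round has at most two steps with input $y > 1 + 1/H$. Indeed such a step, unless it is an event or captures the orbit, either has output $y \ge 39$ or is a reset with output $y < 1$; and an input $y \ge 39$ gives a reset with output $y < 1$. The remaining steps belong to the preparation, and there are at most $B$ of them. Hence an orbit that is never captured has infinitely many rounds.

\emph{The cone.} We claim that $|d\bar v| \le 2^{O(m^6)} |dy|$ at all times, that $|d\bar v| \le H^{-1/2} |dy|$ after a ramp event, and that $dy$ changes as follows.
\begin{enumerate}
\item Over the steps of a preparation that are not events, $dy$ keeps its sign and loses at most a factor $2$. The ratio $|d\bar v|/|dy|$ grows by at most a bounded factor and a bounded amount, by \S\ref{sec:measure}.
\item A tent event multiplies $|dy|$ by at least $\frac12 G B^{-2}$. Indeed at most one occurs in each preparation, as $a$ decreases by nearly $1$ between gambles. Until then $dy$ has constant sign and does not decrease appreciably. So $da$ is $B^{-2}$ times a sum of terms of one sign that includes the current $dy$, up to the negligible term of \S\ref{sec:measure}.
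\item A reset with input $y \ge 39$ multiplies $|d\bar v|$ by about $\ee$, and $|dy|$ by at least about $\ee$.
\item Any other step, apart from the first, has input $1.1 < y < 39$ and so follows a ramp event. Before $Y$ is applied it has Lipschitz constant $2^{O(m^6)}$, and it multiplies $|dy|$ by at least $\frac18$.
\end{enumerate}
In (iv) the vector $d\bar v$ is negligible on input, by the cone condition. The lower bound is then clear for regular steps, where at most two clips act on $y$, and for resets. Consider a step with $3.5 < y < 4$ and any choice of sides. After the unperturbed $F_{\rm reset}$ every $\partial \bar v_i / \partial y$ is an even integer, because $\ee^{-3}$ is divided by $2$ at most $2m^5$ times. In the operations involving $y$, selectors and $\varphi$ have integer slopes, the clips act as the identity, and $GB^{-2}$ is even. By the order of these operations, each adds an even integer to the derivative of $y$. That derivative is therefore odd, and so is non-zero.

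The claim follows by induction. A ramp event divides the ratio $|d\bar v|/|dy|$ by $H$. Between ramp events the ratio grows substantially only once, in (iv), because the bounded losses in each later round are outweighed by the tent event that ends it. It follows that each round multiplies $|dy|$ by at least $2^{m^6 - O(m^5)}$.

\emph{Counting pieces.} Start a round with one straight piece of curve. In each of the at most two steps with large $y$, the $O(m^5)$ nonlinear gates before $Y$ at most double the number of pieces each. The gates of $Y$ then cut each piece $O(m^7)$ times, since $y$ is monotone along it. During the preparation, the part of a piece that has had no event consists of at most two arcs, one on each side of the tent. Along them $y$ is monotone, and so is $a$ once the gambles begin. Each step therefore adds only $O(m^7)$ cuts. In all, a round produces at most $2^{O(m^5)}$ pieces.

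After $j$ rounds there are at most $2^{O(m^5) j}$ pieces, and on each of them $y$ ranges over an interval of bounded length. The points that complete $j$ rounds thus have total length at most a constant times $2^{-(m^6 - O(m^5))j}$. This tends to zero.
\end{proof}

\section{Entering the domain of the induced map}
\label{sec:entry}

Capture can occur at any position on the tape, and may leave an arbitrary residual. We must make sure that the induced map nevertheless starts from $\cS$. The point is that the residual at capture is large, and $F$ treats every large input as a signal to reset.

\begin{proposition}
Let $\hat F$ be admissible, and let an orbit from $\cS$ be captured with type $\omega$. Then at the start of some pass its residual lies in $\cS$ in the coordinates of $\hat F_\omega$. From then on it stays in the linear regime, and successive passes are iterates of $\hat F_\omega$.
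\label{pr:entry}
\end{proposition}

\begin{proof}
Let $\ell$ denote the norm of the residual after capture. Clips at $t_0$ do not decrease $\min(\ell,t_0)$, and $|\varphi(t)| \le |t|$. So a letter other than $\chi$ reduces $\min(\ell,\rho)$ by at most a factor $2$ and an amount $2s$, and the same holds for every letter with $r$ in place of $\rho$. By the choice of $C_0$, the last block has three properties.
\begin{enumerate}
\item If $\ell < r/C_0$ at its start, it is in the linear regime.
\item If $\ell \ge r/C_0$ at its start, or capture occurs during it, then $\ell \ge r/C_0^2 = 8B_1 s$ at its end.
\item If capture occurred before its start, then $\ell \le 2C_0 r$ at its end, because it contains a complete $\chi$.
\end{enumerate}
In (ii) we used the fact that $y \ge \frac14$ at the moment of capture, unless capture occurs as playback begins.

Suppose that before the last block there is a letter during which capture occurs, or which starts with $\ell \ge \rho/4$. The last such letter ends with $\ell \ge \rho/9$. The remaining letters are in the linear regime, so apply a suffix of $F$, preceded by a bounded number of letters. By \eqref{eq:tame} the last block starts with $\ell \ge 2^{-O(m^7)}\rho \gg r$. So (ii) applies.

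It follows that at the first start of a pass at or after capture we have $\ell \ge 8B_1 s$. (If this is the start of playback, then $\ell \ge \rho/2$ by Step 6 of the preparation.) During that pass either the previous paragraph applies, or $F$ is applied to an input to which Lemma \ref{le:F}(iv) applies. Using (i)--(iii), the pass ends with the residual in $\cS$, or with $4B_1 \le \ell/s \le \sqrt{B_2}$. In the second case the next pass is in the linear regime by \eqref{eq:tame}, and ends in $\cS$ by Lemma \ref{le:F}(iv).

By Proposition \ref{pr:renorm} and Lemma \ref{le:measure}, $\hat F_\omega$ is admissible. By Lemma \ref{le:safe} its orbits from $\cS$ have norm at most $5B_1 < r/(C_0 s)$. By \eqref{eq:tame} and (i) they remain in the linear regime.
\end{proof}

\section{Robust absence of chaos and periodicity}
\label{sec:main}

\begin{theorem}
For every sufficiently large $n$ there are non-empty open sets $\mathcal{U} \subset \R^{2n}$ and $V \subset \R^n$ with the following property. For every $c \in \mathcal{U}$, the map \eqref{eq:f} is a homeomorphism with $0 < \det(A_L), \det(A_R) < 1$, and for Lebesgue almost every $x \in V$:
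\begin{enumerate}
\item the forward orbit of $x$ is bounded, and $f$ restricted to its $\omega$-limit set is conjugate to an adding machine on a Cantor set;
\item ${\displaystyle \lim_{t \to \infty} \frac{1}{t} \ln \left\| \rD f^t(x) \right\| = 0}$.
\end{enumerate}
\label{th:main}
\end{theorem}

\begin{proof}
Fix a large $m$. Let $F_0$ be obtained from $F$ by giving every boost modulus $\gamma$ and replacing the last gate by a dilation with $\eta = 2$. All realisations close enough to $F_0$ are admissible. Apply Lemma \ref{le:embed} with $v_0 = (\bar v_*, \frac12)$ and $R = 1/s$; by \eqref{eq:tame}, orbits from $\cS$ stay below $R$. Since $\det(A_J) = (-1)^{n+1} c^J_n$, there is an open set $\mathcal{U}$ near $c^0$ on which both determinants lie in $(0,1)$. There $f$ is a homeomorphism and $\Lambda_c$ is onto. After shrinking $\mathcal{U}$, there is a ball $V$ contained in $\Lambda_c(O)$ for all $c \in \mathcal{U}$.

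Fix $c \in \mathcal{U}$. By Propositions \ref{pr:renorm}, \ref{pr:capture} and \ref{pr:entry}, every point of $\cS$ outside a negligible set eventually enters the set $\cS$ of one of finitely many admissible induced maps, and follows that map thereafter. The changes of coordinates involved send images of centre discs to centre discs. So we can repeat the argument. Outside a countable union of negligible sets, each point of $O$ follows an infinite sequence of admissible induced maps and never lands on a break. The same is then true for almost every $x \in V$. Fix such an $x$, and let $P_k$ be the number of iterates of $f$ in one step of its $k$th induced map. Then $P_k \to \infty$.

An admissible realisation has Lipschitz constant at most $C$, and shrinks vectors tangent to centre discs by a factor of at most $C$. By Lemma \ref{le:embed}, the upper and lower limits of $\frac1t \ln \| \rD f^t(x) \|$ therefore lie within $\ln(C)/P_k$ of zero for every $k$. This proves (ii).

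Take two states of the $(k+1)$th induced map, at distance $\Delta$. At corresponding steps of the next pass, the associated states of the $k$th map have the same configuration. By \eqref{eq:tame} their distance is at most $2^{O(m^7)} s \Delta \le \Delta/2$. The states at each level are uniformly bounded. Hence for each $k$ and all large $t$,
\begin{equation}
{\rm diam} \left\{ f^{t + jP_k}(x) \,\big|\, j \ge 0 \right\} \le {\rm const} \cdot 2^{-k} .
\label{eq:diam}
\end{equation}
So the orbit is bounded and its $\omega$-limit set $\Omega$ is minimal. Also every point of $\Omega$ is regularly recurrent, that is, returns to each of its neighbourhoods at all multiples of some period. If $\Omega$ were finite, \eqref{eq:diam} would force $f^{P_k}$ to fix it pointwise for large $k$. The states of the $k$th induced map would then converge, which is impossible as its pointer keeps changing. An infinite compact minimal system in which every point is regularly recurrent is conjugate to an adding machine \cite{BlKe04}. This proves (i).
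\end{proof}

\section{Discussion}
\label{sec:conc}

We have shown that the BCNF admits a third kind of robust behaviour, besides stable periodicity and robust chaos. For $c \in \mathcal{U}$ the basins of stable periodic solutions meet $V$ in a set of measure zero. So do the basins of all invariant measures of positive entropy, since an adding machine has zero entropy. Thus no analogue of the regular or stochastic theorem holds for \eqref{eq:f} in high dimensions, even for an open and dense set of parameter values. In particular no refinement of the method of \cite{GlSi22}, even combined with an exhaustive search for periodic solutions, can classify typical bounded orbits at a dense set of parameter values. The case $\mu = -1$ follows by the symmetry $x \mapsto -x$.

We have not estimated the dimension required, and it would be interesting to know the smallest dimension in which Theorem \ref{th:main} holds. Our construction says nothing about the plane, where a dichotomy may well be true.

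The theorem also leaves open how many adding machines attract points of $V$. An orbit may choose between several types at each level. If these choices could be shown to be sufficiently random, then each adding machine would have a basin of measure zero, and $V$ would meet the basin of no physical measure in a set of positive measure.

Finally, robust chaos can persist when nonlinear terms are restored to the normal form \cite{SiGl21}. The words of \S\ref{sec:words} correct only affine errors, and we do not know whether the behaviour found here persists in that sense.

\end{document}
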